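\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Type I singularities for the Boltzmann equation]{Type I singularities and critical unconditional uniqueness for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q20, 35B44, 35A02; Secondary 76P05, 82C40.}
\keywords{Boltzmann Equation, Type I Singularity, Critical Norm, Unconditional Uniqueness}

\begin{abstract}
We study large nonnegative solutions of the cutoff Boltzmann equation on $\R^3$ and $\T^3$, hard spheres included. If a solution bounded in the critical weak-$L^3$ norm blows up, we prove that the mass concentrates around one point at the self-similar rate on every scale. The cube of the $L^3$ norm of the density then grows at least logarithmically. Under a strong $L^3$ bound we obtain double exponential space-time estimates. These give scattering, and unconditional uniqueness in $L^\infty_tH^{1/2}_x$ for Maxwellian molecules and a range of soft potentials.
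\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A dilute gas is described by a density $f(t,x,v)\ge0$ which solves the Boltzmann equation
\begin{equation}\label{B}
(\partial_t+v\cdot\nabla_x)f=Q^+(f,f)-f\nu_f,\qquad f(0)=f_0 .
\end{equation}
Here $v\in\R^3$, and $x$ lies in $\Omega=\R^3$ or $\Omega=\T^3=(\R/2\pi\Z)^3$. The gain term and the collision frequency are
\[
Q^+(f,g)=\int_{\R^3\times\mathbb S^2}\mathcal B\,f(v')g(v_*')\,dv_*d\sigma,\qquad
\nu_g=\int_{\R^3\times\mathbb S^2}\mathcal B\,g(v_*)\,dv_*d\sigma,
\]
where $z=v-v_*$, $v'=\frac12(v+v_*+|z|\sigma)$ and $v_*'=\frac12(v+v_*-|z|\sigma)$. We write $\rho=\int f\,dv$. The kernel depends on $|z|$ and on the angle $\vartheta$ between $z$ and $\sigma$. We fix $p$ and $\kappa$ and assume only that
\begin{equation}\label{kernel}
0\le \mathcal B\lesssim |z|^{-\kappa}\lra z^2,\qquad \tfrac32<p<3,\qquad 0\le\kappa<2-\tfrac3p .
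\end{equation}
For a suitable $p$, this covers every kernel $|z|^\gamma b(\cos\vartheta)$ with $-1<\gamma\le2$ and $b$ bounded, which is Grad's cutoff in these variables. The choice $p=2$ covers $\gamma>-\frac12$.

Equation \eqref{B} is invariant under $f\mapsto Lf(Lt,Lx,v)$. On $\R^3$ this scaling preserves the norms
\[
\n f_X=\n{\lra v^kf}_{L^p_vL^3_x},\qquad \n f_Y=\n{\lra v^kf}_{L^p_vL^{3,\infty}_x}.
\]
When $p=2$, we have $H^{1/2}_xL^{2,k}_v\subset X\subset Y$, where $L^{2,k}_v$ is $L^2_v$ with the weight $\lra v^k$.

The dispersive approach of T. Chen, Denlinger and Pavlovi\'c \cite{CDP19} gives local well-posedness in $H^s_x$ for $s>1$. Below $s=1$ the data-to-solution map is not uniformly continuous \cite{CH,CGSZ}. X. Chen, Shen and Zhang \cite{CSZ25} proved unconditional uniqueness in $C_tH^s_xL^{2,r}_v$ for Maxwellian molecules and soft potentials. In three dimensions they need $s>1$ on $\R^3$ and $s>\frac65$ on $\T^3$, and they raise the problem of finding the optimal conditions for uniqueness. For solutions which are small in a critical norm, see \cite{Ars,HJ,CSZ23}. A large-data critical theory in two dimensions, with criteria for breakdown and scattering, is developed in \cite{CDP22}.

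Behind the uniqueness problem lies the question of how a large solution can become singular. Renormalized solutions exist globally \cite{DL}, and non-uniqueness for a rough datum has been announced in \cite{OAI}. Blow-up has been constructed for very hard potentials \cite{JSWZZ}. The conditional theories in \cite{HJKLP} for cutoff kernels, and in \cite{IS,GHS} without cutoff, assume control of a supremum in $x$.

Much more is known for the Navier--Stokes equations. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that the $L^3$ norm is unbounded at a singularity, and Tao \cite{Tao} gave triple exponential bounds. Barker and Prange \cite{BP} then treated Type I singularities, meaning those bounded in $L^{3,\infty}$, and found a logarithmic rate. These proofs rest on parabolic smoothing and Carleman inequalities. Equation \eqref{B} does not smooth its data. We prove the Type I theorem for it by a different mechanism.

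By a \emph{solution on $[0,T]$} we mean a nonnegative distributional solution in $L^\infty(0,T;Y)$. We always use its representative in $C([0,T];L^1_{\rm loc})$. On $\T^3$ we take $T\le1$. This loses nothing, since scaling by an integer $L$ just multiplies the norms by $L$. Fix $m\ge3$, take $k$ large depending on $p,\kappa,m$, and put
\[
F_0=1+\n{\lra v^kf_0}_{L^\infty_{x,v}} .
\]
We say that $f$ \emph{blows up at} $T<\infty$ if $F_0<\infty$ and $\lra v^mf$ is bounded on $[0,T']$ for each $T'<T$, but not on $[0,T)$. The constants $C,c>0$ depend only on $p,\kappa,m,k$ and the constant in \eqref{kernel}. Throughout, $M\ge2$.

\begin{theorem}[Type I singularities]\label{T1}
Let $f$ be a solution on $[0,T]$ with $\sup_t\n{f(t)}_Y\le M$ which blows up at $T$. Set $\Lambda=\exp(M^C)$. There is a point $x_0$ such that
\begin{equation}\label{cusp}
\int_{B(x_0,R)}\rho(t)\,dx\ge\frac{R^2}{\Lambda},\qquad
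\int_{B(x_0,R)}\rho(t)^3\,dx\ge\frac1\Lambda\log\frac{R}{\Lambda(T-t)}
\end{equation}
for all $t\in[0,T]$ and $R>0$ with $\Lambda(T-t)\le R\le F_0^{-1}$.
\end{theorem}

The hypothesis also gives $\int_{B(x_0,R)}\rho\lesssim MR^2$. Thus the final density behaves on average like $|x-x_0|^{-1}$ at every small scale. In particular, a solution bounded in $Y$ does not blow up if the single function $\rho(T)$ is in $L^3$. The theorem applies under the self-similar bound
\[
f\lesssim\lra v^{-k-2}(T-t+|x-x_0|)^{-1},
\]
and under this bound both rates in \eqref{cusp} are optimal.

The same analysis gives a global estimate in the smaller space $X$, with no smoothness assumption.

\begin{theorem}[Space-time bounds]\label{T2}
There are $\beta<\infty$ and $r>3$ with $\frac1\beta+\frac3r=1$ such that every solution on $[0,T]$ with $\sup_t\n{f(t)}_X\le M$ satisfies
\begin{align}
\n\rho_{L^\beta(0,T;L^r_x)}&\le\exp\exp(M^C),\label{ST}\\
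\n{\lra v^mf}_{L^\infty_{t,x,v}}&\le C_TF_0^C\exp\exp(M^C).\label{sup}
\end{align}
If a solution lies in $L^\infty(0,T';X)$ for all $T'<T$ and blows up at $T$, then
\begin{equation}\label{rate}
\limsup_{t\uparrow T}\ \n{f(t)}_X\Big(\log\log\frac1{T-t}\Big)^{-c}=\infty .
\end{equation}
\end{theorem}

\begin{theorem}[Unconditional uniqueness]\label{T3}
Suppose that $\mathcal B\lesssim1+|z|^{-\kappa}$. On $\R^3$ and on $\T^3$, each datum has at most one nonnegative solution in $L^\infty(0,T;X)$. In particular, for $-\frac12<\gamma\le0$, nonnegative solutions are unique in $L^\infty(0,T;H^{1/2}_xL^{2,k}_v)$.
\end{theorem}

\begin{theorem}[Scattering]\label{T4}
Let $\Omega=\R^3$ and $\kappa=0$. If $f$ is a global solution with $\lra v^{k+1}f\in L^\infty(0,\infty;L^3_{x,v})$, then $f(t,x+tv,v)$ converges in $L^3_{x,v}$ as $t\to\infty$.
\end{theorem}

Theorem \ref{T3} lowers both exponents of \cite{CSZ25} to the scaling exponent $\frac12$ and drops continuity in time. In return, it requires $f\ge0$, a larger velocity weight and a smaller range of $\gamma$. We do not decide whether Type I singularities exist.

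\vspace{1em}
\noindent\textbf{Outline of the paper.}
Section \ref{S2} contains estimates for free transport and for the gain term. In Section \ref{S3} we show that a concentration of size $R$ either comes from the datum or is preceded by another one of comparable size. Iterating gives a backward chain of concentrations. The use of such chains, and the final summation over scales, follow the plan of \cite{Tao}.

The difficulty is that a chain could stay at small scales for a long time, as a soliton does. In \cite{Tao} this is prevented by the dissipation of energy. In Section \ref{S4} we use positivity instead. A fraction of the particles in each concentration leaves without further collisions, and this radiation accumulates in the critical norm. A weak-$L^3$ bound allows enough gas on larger scales to absorb the radiation. We therefore count only those concentrations which have no larger one nearby. The four theorems are proved in Section \ref{S5}.

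\section{Transport and Collision Estimates}\label{S2}

Functions on $\T^3$ are viewed as periodic functions on $\R^3$, and on $\T^3$ the scales $R,s$ are always at most $1$. Let $S(t)g=g(x-tv,v)$, an isometry of $X$ and of $Y$. Let $\square_j$ be the unit velocity cube centered at $j\in\Z^3$. For a function of $x$, set
\[
[g]_{q,R}(x)=\Big(\frac1{|B(x,R)|}\int_{B(x,R)}|g|^q\Big)^{1/q}.
\]

\begin{lemma}\label{avg}
For $1\le q\le b\le r\le\infty$,
\begin{equation}\label{nest}
\n{[g]_{q,R}}_{L^r}\lesssim R^{\frac3r-\frac3b}\n{[g]_{q,R}}_{L^b}\le R^{\frac3r-\frac3b}\n g_{L^b}.
\end{equation}
If $1\le q<3<r\le\infty$, then $\n{[g]_{q,R}}_{L^r}\lesssim R^{\frac3r-1}\n g_{L^{3,\infty}}$.
\end{lemma}

\begin{proof}
We have $[g]_{q,R}(x)\lesssim[g]_{q,3R}(y)$ for $|x-y|\le R$. By covering, $\n{[g]_{q,3R}}_{L^b}\lesssim\n{[g]_{q,R}}_{L^b}$. This gives the first inequality for $r=\infty$, and interpolation gives it in general. The second is Jensen's inequality. For the last claim, split $g$ at height $\n g_{L^{3,\infty}}/R$. Apply \eqref{nest} to the lower part with $b=r$ and to the upper part with $b=q$.
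\end{proof}

\begin{lemma}[Localized dispersion]\label{disp}
Let $1\le q\le r\le\infty$. Suppose that the velocity support of $H(x,v)$ lies in a fixed ball of radius $O(1)$, and let $G=\n H_{L^r_v}$. Then
\[
\n{S(s)H}_{L^r_xL^q_v}\lesssim\n{[G]_{q,s}}_{L^r}.
\]
Without the support condition, the same holds with $G=\n{\lra v^4H}_{L^r_v}$.
\end{lemma}

\begin{proof}
The second claim follows from the first by summing over cubes. By covering and a Galilean shift, we may assume that $|v|\le1$ on the support. Replacing $H$ by $|H|^q$, we may assume that $q=1$ and $H\ge0$. The cases $r=1,\infty$ are immediate. Otherwise, H\"older's inequality gives
\[
\Big(\int H(x-sv,v)\,dv\Big)^r\lesssim[G]_{1,s}(x)^{r-1}\int(H^rG^{1-r})(x-sv,v)\,dv .
\]
Integrate in $x$ and put $y=x-sv$. The result is bounded by a constant times
\[
\int[G]_{1,2s}^{r-1}\,G\,dy\lesssim\int[G]_{1,3s}^{r-1}[G]_{1,s}\,dy\lesssim\n{[G]_{1,s}}_{L^r}^r .\qedhere
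\]
\end{proof}

We quote the non-endpoint Strichartz estimate of Castella and Perthame \cite{CP}; see also \cite{Ov}. On $\R^3$,
\begin{equation}\label{CP}
\n{S(t)g}_{L^\beta_tL^r_xL^q_v}\lesssim\n g_{L^b_{x,v}}\quad\text{if}\quad
\tfrac1r+\tfrac1q=\tfrac2b,\quad\tfrac2\beta=\tfrac3q-\tfrac3r,\quad 1\le q\le b<\beta .
\end{equation}

\begin{lemma}\label{Str}
Let $\beta>3$, $\frac1\beta+\frac3r=1$ and $1\ge\frac1q\ge\frac1p+\frac1{3\beta}$. Then $\n{S(t)g}_{L^\beta_tL^r_xL^q_v}\lesssim\n g_X$. The time interval is $\R$ on $\R^3$ and $[0,2]$ on $\T^3$. The value $p=3$ is allowed here.
\end{lemma}

\begin{proof}
Thanks to the weight, it suffices to treat $g$ supported in one cube, with $\n g_{L^p_vL^3_x}=1$. Write $g=w(v)\tilde g$ with $w=\n{g(\cdot,v)}_{L^3}^{1-p/3}$. Then $\n{\tilde g}_{L^3_{x,v}}=1$, and $\n w_{L^e}=1$ for $\frac1e=\frac1p-\frac13$. Apply \eqref{CP} with $b=3$ to $\tilde g$, and use H\"older's inequality in $v$. On $\T^3$, only boundedly many periods are involved after a Galilean shift.
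\end{proof}

Next is a Young inequality of the type studied in \cite{ACG}. We include the proof because it is used again in Section \ref{SU}.

\begin{lemma}\label{gain}
Let $1\le q_1,q_2<3$ and $\frac32\le q\le\infty$ satisfy $\frac1{q_1}+\frac1{q_2}+\frac\kappa3<1+\frac1q$. For $n\ge0$,
\[
\n{\lra v^nQ^+(f,g)}_{L^q}\lesssim\n{\lra v^{n+6}f}_{L^{q_1}}\n{\lra v^{n+6}g}_{L^{q_2}} .
\]
\end{lemma}

\begin{proof}
Let $(y_0,y_1,y_2,y_3)=(z,v,v_*,v')$. We claim that
\begin{equation}\label{four}
\int\prod_{i=0}^3|\phi_i(y_i)|\,dv\,dv_*d\sigma\lesssim\prod_{i=0}^3\n{\phi_i}_{L^{q_i}}
\end{equation}
whenever $q_i\in[1,\infty]$, $\sum1/q_i=2$ and $q_1,q_2<3$.

Put $J_{23}=\cos^3\frac\vartheta2$ and $J_{13}=\sin^3\frac\vartheta2$, and put $J_{ij}=1$ for the other pairs $i<j$. We have $|v'-v_*|=|z|\cos\frac\vartheta2$ and $|v'-v|=|z|\sin\frac\vartheta2$. Hence, by rotation invariance, for $F,w\ge0$,
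\[
\int F(y_i,y_j)\,J_{ij}\,w(\vartheta)\,dv\,dv_*d\sigma=\int_{\R^6}F\ \int_{\mathbb S^2}w\,d\sigma .
\]
The vector $(1/q_i)$ lies in the convex hull of the six vectors with two entries $1$ and two entries $0$. Let $\alpha_{ij}$ be the coefficients. Then $\alpha_{23}\le1-1/q_1<\frac23$ and $\alpha_{13}\le1-1/q_2<\frac23$, so $w=\prod J_{ij}^{-\alpha_{ij}}$ is integrable on $\mathbb S^2$. After taking out any $L^\infty$ factors, the integrand in \eqref{four} equals
\[
w\prod_{i<j}\big(|\phi_i|^{q_i}|\phi_j|^{q_j}J_{ij}\big)^{\alpha_{ij}}.
\]
H\"older's inequality now proves \eqref{four}.

The function $\phi_0=|z|^{-\kappa}\lra z^{-4}$ is in $L^{q_0}$ for $\frac\kappa3<\frac1{q_0}\le1$. Moreover, $\mathcal B\lesssim\phi_0(z)\lra v^6\lra{v_*}^6$ and $\lra{v'}\le\lra v\lra{v_*}$. The lemma follows by duality from
\[
\int Q^+(f,g)h\,dv=\int\mathcal B\,f(v)g(v_*)h(v')\,dv\,dv_*d\sigma.\qedhere
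\]
\end{proof}

\section{Backward Propagation of Concentration}\label{S3}

From now on, $f$ is a solution on $[0,T]$ with $\sup_t\n{f(t)}_Y\le M$. We abbreviate $Q^+=Q^+(f,f)$ and $\nu=\nu_f$.

\subsection{Exponents and Pointwise Bounds}
For a small $\zeta\in(0,\frac1{10})$, define
\[
\frac3{r_\pm}=1\mp\zeta,\qquad q_*=\frac{r_-}2,\qquad\theta=1+\zeta .
\]
Fix $\zeta$ so small that
\begin{equation}\label{zeta}
\frac\theta{q_*}+\frac{2-\theta}p+\frac\kappa3<1+\frac1{r_+}.
\end{equation}
This is possible, since at $\zeta=0$ it is the condition $\kappa<2-\frac3p$. Set
\[
a=\n{\lra v^kf}_{L^p_v},\qquad u=\n f_{L^{q_*}_v},\qquad u_0=\n{S(t)f_0}_{L^{q_*}_v}.
\]
Since $L^{3/p,\infty}$ is normable, Minkowski's inequality gives $\n{a(t)}_{L^{3,\infty}}\lesssim M$. Clearly $\rho+u\lesssim a$.

Take $k\ge30$. For fixed $q\in[1,p)$ and every sufficiently small $\delta>0$, interpolation in $v$ gives
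\begin{equation}\label{int}
\n{\lra v^{k/2}f}_{L^q_v}\lesssim u^\delta a^{1-\delta},\qquad
u\lesssim\rho^\delta a^{1-\delta},\qquad
\nu\lesssim\lra v^6u^\delta a^{1-\delta}.
\end{equation}
The range of $\delta$ does not depend on $k$. The third bound follows from the first with $\frac1q+\frac\kappa3<1$. By \eqref{zeta}, Lemma \ref{gain} applies with $\frac2{q_1}=\frac2{q_2}=\frac\theta{q_*}+\frac{2-\theta}p$, and yields
\begin{equation}\label{Qpt}
\n{\lra v^5Q^+}_{L^r_v}\lesssim u^\theta a^{2-\theta},\qquad r_-\le r\le r_+ .
\end{equation}

The function $\int Q^+dv=\int f\nu\,dv\lesssim a^2$ is locally integrable. So $f$ is absolutely continuous along almost every characteristic, and the bound in $Y$ holds at every time by Fatou's lemma. For $0\le t\le t'\le T$ we have
\begin{gather}
f(t)\le S(t)f_0+\int_0^tS(s)Q^+(t-s)\,ds,\label{up}\\
S(t-t')f(t')\ge e^{-\tau}f(t),\qquad\tau(x,v)=\int_0^{t'-t}\nu(t+s,x+sv,v)\,ds,\label{low}\\
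\partial_t\rho+\nabla_x\cdot\int vf\,dv=0.\label{mass}
\end{gather}

\subsection{Estimates for the Amplitudes}
A \emph{cell} is a triple $\Delta=(t,x,R)$ with time $t\in[0,T]$, position $x\in\R^3$ and scale $R>0$. Put $d(\Delta,\Delta')=|t-t'|+|x-x'|$. We use a local and a global amplitude,
\[
\lambda(\Delta)=R\,[u(t)]_{r_-,R}(x),\qquad\mu(t,R)=R^\zeta\n{[u(t)]_{r_-,R}}_{L^{r_+}} .
\]
Define $\lambda_0$ and $\mu_0$ in the same way from $u_0$. By Lemma \ref{avg}, all four are $O(M)$, and
\begin{equation}\label{amp}
R\,[g]_{r_-,R}(x)\lesssim R^\zeta\n{[g]_{r_-,R}}_{L^{r_+}}\lesssim R^{1-\frac3r}\n g_{L^r},\qquad r_-\le r\le r_+ .
\end{equation}
Interpolating $L^{r_+}$ between $L^\infty$ and $L^r$, for some $r\in(3,r_+)$, we also get
\begin{equation}\label{mula}
\mu(t,R)\lesssim M\sup_x\lambda(t,x,R)^c .
\end{equation}

\begin{lemma}\label{glob}
For $r_-\le r\le r_+$,
\begin{equation}\label{K}
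\n{\lra vS(s)Q^+(t)}_{L^r_xL^{q_*}_v}\lesssim Ms^{\frac3r-2}\mu(t,s)^\theta .
\end{equation}
Consequently, with $\omega(y)=\min(y,y^{-1})^\zeta$,
\begin{equation}\label{star}
\mu(t,R)\le\mu_0(t,R)+C_*M\int_0^t\omega(s/R)\,\mu(t-s,s)^\theta\,\frac{ds}s .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=u^\theta a^{2-\theta}$. By H\"older's inequality,
\begin{equation}\label{G}
[G]_{q_*,s}\le[u]_{r_-,s}^\theta[a]_{r_-,s}^{2-\theta}.
\end{equation}
By Lemma \ref{avg}, the $L^{r_+/2}$ norm of the right side is $O(Ms^{-2\zeta}\mu(t,s)^\theta)$. Now \eqref{K} follows from \eqref{Qpt}, Lemma \ref{disp}, and \eqref{nest} with $b=r_+/2$. For \eqref{star}, insert \eqref{up} into the definition of $\mu$. Then use \eqref{amp} and \eqref{K}, with $r=r_+$ for $s\ge R$ and $r=r_-$ for $s<R$.
\end{proof}

Let $A\ge10^3$. We say that $\Delta'=(t',x',R')$ \emph{precedes} $\Delta=(t,x,R)$ if
\[
R/A\le R'\le AR,\qquad t'\le t-R/A,\qquad d(\Delta,\Delta')\le AR .
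\]

\begin{lemma}\label{loc}
If $\lambda(\Delta')\le\ell$ for every cell $\Delta'$ which precedes $\Delta$, then
\[
\lambda(\Delta)\le\lambda_0(\Delta)+C_*M\ell^\theta\log A+C_*M^3A^{-\zeta/3}.
\]
\end{lemma}

\begin{proof}
Let $D=A^{1/3}$, and insert \eqref{up} into $\lambda(\Delta)$. By \eqref{amp} and \eqref{K}, the times $s\notin[R/D,DR]$ contribute $O(M^3D^{-\zeta})$. By the weight in \eqref{K}, the cubes $\square_j$ with $|j|>D$ contribute $O(M^3D^{-1})$ in total.

Fix one of the remaining pairs $(s,j)$. Let $\bar R=\max(R,s)$. Let $r=r_+$ if $s\ge R$, and $r=r_-$ otherwise. On $B(x,R)\times\square_j$, the function $S(s)Q^+(t-s)$ only involves the values of $Q^+(t-s)$ over $B(x-sj,2\bar R)$. By Lemma \ref{disp}, \eqref{Qpt} and \eqref{G}, its contribution is at most
\[
C\lra j^{-5}R^{1-\frac3r}\big\Vert[u]_{r_-,s}^{1+\zeta}[a]_{r_-,s}^{1-\zeta}\big\Vert_{L^r(B')},\qquad B'=B(x-sj,3\bar R),
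\]
with $u$ and $a$ taken at time $t-s$.

The cells $(t-s,y,s)$ and $(t-s,y,R)$ with $|y-x+sj|\le4\bar R$ all precede $\Delta$. Hence $[u]_{r_-,s}^\zeta[a]_{r_-,s}^{1-\zeta}\lesssim M\ell^\zeta/s$ on $B'$. Also,
\[
\n{[u]_{r_-,s}}_{L^r(B')}\lesssim\ell\bar R^{\frac3r-1}.
\]
For $s\ge R$ this follows from the pointwise bound $\ell/s$. For $s<R$, bound the left side by the $L^{r_-}$ norm of $u$ on $B(x-sj,4R)$, and cover this ball by balls of radius $R$. The contribution is therefore $O(\lra j^{-5}M\ell^\theta/s)$. Sum in $j$ and integrate in $s$.
\end{proof}

\section{Radiation and the Exclusion of Solitons}\label{S4}

\subsection{Mass of a Concentration}

\begin{lemma}\label{hasmass}
Let $0<\ve<1$. There are $V\ge1$ and $\eta\in(0,1)$, with $V,\eta^{-1}\le(M/\ve)^C$, such that $\lambda(t,x,R)>\ve$ implies
\[
\int_{B(x,R)}\int_{|v|\le V}f(t)\,dv\,dy\ge\eta R^2 .
\]
The same holds for $\lambda_0$ and $S(t)f_0$.
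\end{lemma}

\begin{proof}
Take $\delta$ small in \eqref{int}. H\"older's inequality and Lemma \ref{avg} give $\lambda\lesssim M(R[\rho]_{1,R})^\delta$. The velocities $|v|>V$ carry mass at most $CV^{-1}\int_{B(x,R)}a\lesssim V^{-1}MR^2$. Only the bound in $Y$ was used, so the proof applies to $S(t)f_0$.
\end{proof}

\begin{lemma}\label{pers}
Let $0<\eta\le1$.
\begin{enumerate}
\item If $\int_{B(x,R)}\rho(t)\ge\eta R^2$ and $|t-t'|\le2R$, then $\int_{B(x,KR)}\rho(t')\ge c\eta R^2$ with $K=(M/\eta)^C$.
\item If the balls $B_1,\dots,B_N$ have radii $R_{i+1}\le R_i/2$ and $\int_{B_i}\rho(t)\ge\eta R_i^2$, then $\int_{\bigcup B_i}\rho(t)^3\ge(\eta/M)^CN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $U\ge1$, let $\phi(y)=e^{-|y-x|/(UR)}$ and $h(t)=\int_{\R^3}\rho\phi$. Covering by balls of radius $R$ gives $\int a\phi\lesssim MU^3R^2$. Since $\int|v|f\,dv\le U\rho+CU^{-4}a$, equation \eqref{mass} yields
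\[
|h'|\le h/R+CMU^{-2}R .
\]
Take $U=CM/\eta$. Then $h(t')\ge c\eta R^2$. The region $|y-x|>KR$ contributes at most $CMU^3R^2e^{-K/(2U)}$ to $h(t')$, which is negligible.

(2) The weak-$L^3$ bound gives $\int_{\{\rho>K/R\}}\rho\lesssim M^3R^2/K^2$. Hence, with $K=(M/\eta)^C$, the set
\[
E_i=\{x\in B_i:\ c\eta/R_i\le\rho\le K/R_i\}
\]
carries mass at least $\eta R_i^2/2$. By H\"older's inequality, $\int_{E_i}\rho^3\gtrsim\eta^3$. Each point lies in $O(\log(K/\eta))$ of these sets.
\end{proof}

\subsection{Counting by Radiation}
A free solution can concentrate only boundedly often at a given scale. We prove this by an $L^2$ overlap argument like that of C\'ordoba \cite{Cor}.

\begin{lemma}\label{free}
Let $g\ge0$, $\n g_Y\le M$, $V\ge1$ and $0<\eta\le1$. Let $t_1,\dots,t_N$ be $R$-separated times, with $|t_i|\le1$ on $\T^3$. Suppose that there are balls $B_i$ of radius $R$ with $\int_{B_i}\int_{|v|\le V}S(t_i)g\ge\eta R^2$. Then $N\le(MV/\eta)^C$.
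\end{lemma}

\begin{proof}
Let $E_i=\{(x,v):x+t_iv\in B_i,\ |v|\le V\}$ and $F=\sum1_{E_i}$. Fixing $x+t_iv$ and integrating in $v$, we find
\[
|E_i\cap E_j|\lesssim V^3R^3\big(R/|t_i-t_j|\big)^3,\qquad i\ne j .
\]
The factor $V^3$ accounts for periodic images. Thus $\n F_{L^2_{x,v}}^2\lesssim NV^3R^3$, while $\n{F(\cdot,v)}_{L^1}\lesssim NR^3$. Use $\n F_{L^{3/2,1}_x}\lesssim\n F_{L^1_x}^{1/3}\n F_{L^2_x}^{2/3}$ and $p'<3$ to obtain
\[
N\eta R^2\le\int gF\lesssim M\n F_{L^{p'}_vL^{3/2,1}_x}\lesssim MV^C(NR^3)^{2/3}.\qedhere
\]
\end{proof}

The lower bound \eqref{low} transfers this count to $f$, provided that the surrounding gas is thin. Fix an exponent $\delta$ for which the bound on $\nu$ in \eqref{int} holds.

\begin{lemma}\label{rad}
Let $\ve,V$ be as in Lemma \ref{hasmass}. Let $K,L\ge2$, $0<\ell<1$ and $t_*\in[0,T]$. Let $(t_i,x_i,R_i)$, $1\le i\le N$, be cells with $\lambda>\ve$ and $R/2<R_i\le R$. Suppose that their times are $R$-separated and lie in $[t_*-LR,t_*]$. Suppose also that
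\begin{equation}\label{thin}
\lambda(t_i+s,y,s)\le\ell\quad\text{whenever}\quad KR\le s\le\min(LR/K,\,t_*-t_i),\quad|y-x_i|\le2Vs .
\end{equation}
Then $\log N\le(M/\ve)^{C_1}(\log K+\ell^\delta\log L)$.
\end{lemma}

\begin{proof}
Fix $i$ and let $E=B(x_i,R_i)\times\{|v|\le V\}$. Let $\tau$ be the integral in \eqref{low}, with $t=t_i$ and $t'=t_*$. We estimate $\int_E\tau$.

Since $\nu\lesssim V^6a$ for $|v|\le V$, the times $s\le R_i$ contribute $O(V^9MR_i^3)$. For $s>R_i$ and $x\in B(x_i,R_i)$, change variables to $y=x+sv$ and cover by $O(V^3)$ balls of radius $s$. This gives
\begin{align*}
\int_{|v|\le V}\nu(t_i+s,x+sv,v)\,dv&\lesssim V^6s^{-3}\int_{B(x,Vs)}(u^\delta a^{1-\delta})(t_i+s)\\
&\lesssim\frac{V^9M}s\sup_{|y-x_i|\le2Vs}\lambda(t_i+s,y,s)^\delta .
\end{align*}
Use \eqref{thin} where it applies. The remaining times have $ds/s$ measure $O(\log K)$, and there we use $\lambda\lesssim M$. Therefore
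\[
\int_E\tau\le(M/\ve)^CP\,R_i^3,\qquad P=\log K+\ell^\delta\log L .
\]

For any $E'\subset E$, H\"older's inequality gives
\[
\int_{E'}f(t_i)\le\n{a(t_i)}_{L^p(B(x_i,R_i))}|E'|^{1/p'}\lesssim MR_i^2\big(|E'|/R_i^3\big)^{1/p'} .
\]
Take $\tau_0=(M/\ve)^CP$ with a larger $C$. By Chebyshev's inequality, the part of $E$ where $\tau>\tau_0$ carries mass at most $\eta R_i^2/2$. Lemma \ref{hasmass} and \eqref{low} now give
\[
\int_ES(t_i-t_*)f(t_*)\ge\tfrac18e^{-\tau_0}\eta R^2 .
\]
Apply Lemma \ref{free} to $g=f(t_*)$.
\end{proof}

\subsection{Chains of Concentrations}
We now fix the parameters
\[
\ve=M^{-C_0},\qquad\ve_1=(\ve/M)^{C_2},\qquad A=(M/\ve)^{C_3}.
\]
First choose $C_2$ and then $C_3$, both independent of $C_0$, so that
\begin{equation}\label{par}
\ve_1\le\tfrac\ve4,\quad(M/\ve)^{C_1}(3\ve_1)^\delta\le\tfrac12,\quad A\ge\max(10^3,V),\quad C_*M^3A^{-\zeta/3}\le\ve_1 .
\end{equation}
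Then choose $C_0$ so large that $C_*M\ve^\zeta\log A\le\frac14$ and, by \eqref{mula},
\begin{equation}\label{small}
\sup_x\lambda(t,x,R)\le\ve\quad\Longrightarrow\quad C_*M\mu(t,R)^\zeta\le\zeta/8 .
\end{equation}

A cell is \emph{active} if $\lambda>\ve$, and it is a \emph{root} if $\lambda_0>\ve_1$. It is \emph{marked} if it is active or a root. Suppose that $\Delta$ is not a root and that $\lambda\le\ell\le\ve$ on all cells preceding it. Lemma \ref{loc} then reads
\begin{equation}\label{step}
\lambda(\Delta)\le2\ve_1+\ell/4 .
\end{equation}
This has two consequences.

First, an active cell which is not a root is preceded by an active cell. So every active cell $\Delta_0$ starts a \emph{chain} of active cells $\Delta_i=(t_i,x_i,R_i)$, where $\Delta_{i+1}$ precedes $\Delta_i$. The chain either ends at a root or is infinite. By definition,
\begin{equation}\label{chain}
R_{i+1}\le A^2(t_i-t_{i+1}),\qquad d(\Delta_i,\Delta_j)\le A^2|t_i-t_j| .
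\end{equation}
We call $[\inf_it_i,t_0]$ its \emph{span}. In an infinite chain, $R_i\to0$.

Second, let $n$ be the least integer with $4^{-n}\le\ve_1/3$, and put $A_1=A^n\le\exp(M^C)$. Suppose that no marked cell $\Delta'$ satisfies
\begin{equation}\label{nbhd}
t'\le t,\qquad R/A_1\le R'\le A_1R,\qquad d(\Delta,\Delta')\le2A_1R .
\end{equation}
This region contains $\Delta$ and $n$ generations of its predecessors. Iterating \eqref{step} gives $\lambda(\Delta)\le3\ve_1$.

The next proposition is the main step of the paper.

\begin{proposition}\label{main}
There is $\Gamma=\exp(M^C)$ with the following property. Let $I$ be a closed interval of length $R$ inside the span of a chain. Suppose that some cell $\bar\Delta$ of the chain has time in $I$ and scale at most $R$. Then there is a marked cell $\Delta$ with time in $I$, scale in $[R/\Gamma,R]$ and $d(\Delta,\bar\Delta)\le\Gamma R$.
\end{proposition}

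\begin{proof}
Write $I=[t_*-R,t_*]$. Put $A_2=5A_1^2$ and let $\Gamma\ge24A_2$. Suppose that there is no such cell.

\textbf{Step 1. Covering by isolated cells.}
The chain cells with time in $I$ have consecutive indices. By \eqref{chain}, they lie within $A^2R$ of $\bar\Delta$, so their scales avoid $[R/\Gamma,R]$. Consecutive scales differ by a factor of at most $A$. Hence all these scales are below $R/\Gamma$, and the adjacent time gaps are shorter than $R/4$. Every $t$ in the middle half of $I$ therefore satisfies $|t-t_i|\le AR_i$ for one of these cells.

Let $\mathcal S$ be the set of all marked cells with time in $I$ and scale below $R/\Gamma$. Call $\hat\Delta=(\hat t,\hat x,\hat R)\in\mathcal S$ \emph{isolated} if no $\Delta'\in\mathcal S$ has
\[
R'\ge2\hat R\quad\text{and}\quad d(\hat\Delta,\Delta')\le A_2R' .
\]
Start from $\Delta_i$ and move to such a $\Delta'$ as long as one exists. The scale at least doubles at each move. So we stop at an isolated cell $\hat\Delta$ with $\hat R\ge R_i$ and $d(\Delta_i,\hat\Delta)\le2A_2\hat R$. Thus
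\begin{equation}\label{cover}
|t-\hat t\,|\le3A_2\hat R\le R/8,\qquad d(\hat\Delta,\bar\Delta)\le(A^2+1)R .
\end{equation}
Let $\mathcal F$ be the family of isolated cells obtained as $t$ ranges over the middle half of $I$.

\textbf{Step 2. The gas around an isolated cell is thin.}
Let $\hat\Delta\in\mathcal F$. Consider a cell $(\hat t+s,y,s)$ with
\[
2A_1\hat R\le s\le\min\big(R/(16A_1),\,t_*-\hat t\,\big),\qquad|y-\hat x|\le2Vs .
\]
Let $\Delta'$ lie in the region \eqref{nbhd} associated with this cell. Its time is in $I$, because $\hat t\ge t_*-\frac78R$ and $2A_1s\le R/8$. Moreover,
\[
2\hat R\le R'\le R,\qquad d(\hat\Delta,\Delta')\le5A_1s\le\min(A_2R',R).
\]
If $R'<R/\Gamma$, then $\Delta'$ is unmarked because $\hat\Delta$ is isolated. If $R'\ge R/\Gamma$, it is unmarked by our supposition and \eqref{cover}. Hence $\lambda(\hat t+s,y,s)\le3\ve_1$.

\textbf{Step 3. Counting.}
Among the cells of $\mathcal F$ with scale in $(2^{-j-1}R,2^{-j}R]$, choose a maximal family with $2^{-j}R$-separated times. Let $N_j$ be its size. Only indices with $2^{j+1}\ge\Gamma$ occur.

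By Lemmas \ref{hasmass} and \ref{free}, applied to $f_0$, at most $M^C$ of these cells are roots. The others are active. By Step 2, Lemma \ref{rad} applies to them at scale $2^{-j}R$, with $L=2^j$, $K=16A_1$ and $\ell=3\ve_1$. In view of \eqref{par},
\[
N_j\le\exp(M^C)\,2^{j/2},
\]
where $C$ does not depend on $\Gamma$. By \eqref{cover}, the intervals of length $8A_22^{-j}R$ centered at the chosen times cover the middle half of $I$. Therefore
\[
\frac R2\le\sum_{2^{j+1}\ge\Gamma}8A_22^{-j}R\,N_j\le\exp(M^C)\,\Gamma^{-1/2}R .
\]
This is false for $\Gamma=\exp(M^{C'})$ with $C'$ large.
\end{proof}

\section{Proof of the Main Theorems}\label{S5}

\subsection{Solutions without Small Active Cells}
Let $\mathcal A$ be the set of pairs $(t,R)$ such that $(t,x,R)$ is active for some $x$. For a function $h(t,R)$ with $t\in[0,T]$, put
\[
\n h_{(\alpha)}=\n{R^{-\zeta/2}h}_{L^\alpha(dt\,dR/R)} .
\]

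\begin{lemma}\label{abs}
For $1\le\alpha\le\infty$, we have $\n\mu_{(\alpha)}\le2\n{\mu_0}_{(\alpha)}+M^C\n{1_{\mathcal A}}_{(\alpha)}$.
\end{lemma}

\begin{proof}
By \eqref{small}, $C_*M\mu^\theta\le\frac\zeta8\mu+M^C1_{\mathcal A}$. Let $y(R)=R^{-\zeta/2}\n{\mu(\cdot,R)}_{L^\alpha(0,T)}$. Define $y_0$ and $y_1$ in the same way from $\mu_0$ and $1_{\mathcal A}$. Then \eqref{star} gives
\[
y\le y_0+M^C\mathcal Ky_1+\mathcal Ky,\qquad
\mathcal Ky(R)=\frac\zeta8\int\omega(s/R)(s/R)^{\zeta/2}y(s)\,\frac{ds}s .
\]
The operator $\mathcal K$ has norm at most $\frac13$ on $L^\alpha(dR/R)$. Also $y\lesssim MT^{1/\alpha}R^{-\zeta/2}$ and $\mathcal K(R^{-\zeta/2})\le\frac14R^{-\zeta/2}$. So $\mathcal K^ny\to0$ pointwise, and the claim follows by iteration.
\end{proof}

\begin{proposition}\label{reg}
Suppose that $F_0<\infty$ and that no active cell has scale below $R_*\in(0,1]$. Then $\n{\lra v^mf}_{L^\infty_{t,x,v}}\le C_T(F_0M/R_*)^C$.
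\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded by $C_T(F_0M/R_*)^C$, uniformly in time. We have $\n{u_0}_{L^r}\lesssim MF_0$ for each $r>3$. Hence $\mu_0\lesssim MF_0\min(1,R^\zeta)$. Lemma \ref{abs} with $\alpha=\infty$ shows that $R^{-\zeta/2}\mu$ is bounded. By \eqref{up} and \eqref{K}, $u$ is bounded in $L^r$ for $1-\frac3r=\frac\zeta4$.

Choose $q_0<p$ with $\frac1{q_0}+\frac\kappa3<\frac23$. By \eqref{int}, $\n{\lra v^{k/2}f}_{L^{q_0}_v}$ is bounded in $L^{3,\infty}$ and in a weak Lebesgue space of larger exponent. It is thus bounded in $L^{r_0}$ for some $r_0>3$. Choose an integer $N$ such that $h=\frac1{3N}$ satisfies
\[
h<\min\Big(\frac13-\frac1{r_0},\ \frac23-\frac1{q_0}-\frac\kappa3\Big).
\]
The number $N$ does not depend on $k$. For $1\le j\le N$, set $\frac1{r_j}=\frac13-jh$ and $\frac1{q_j}=\frac23-jh$. We claim that $\lra v^{k/2-10j}f$ is bounded in $L^{r_j}_xL^{q_j}_v$.

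For $j=1$ this holds because $3<r_1<r_0$ and $q_1<q_0$. Assume it for some $j<N$. Apply Lemma \ref{gain} with input exponents $q_j,q_0$. It shows that $\lra v^{k/2-10j-6}Q^+$ is bounded in $L^b_xL^{r_{j+1}}_v$, where $\frac1b=\frac1{r_j}+\frac1{r_0}$. We have $q_{j+1}\le b\le r_{j+1}$. Lemma \ref{disp} and \eqref{nest} then control the integral in \eqref{up}, since the factor $s^{-3/r_0-3h}$ is integrable at $0$. For the free term, use Minkowski's inequality, $3q_{j+1}/r_{j+1}\le p$, and
\[
\n{f_0(\cdot,v)}_{L^r}\lesssim\n{f_0(\cdot,v)}_{L^{3,\infty}}^{3/r}\n{f_0(\cdot,v)}_{L^\infty}^{1-3/r}.
\]
This proves the claim.

For $j=N$ we have a weighted $L^\infty_xL^3_v$ bound. Apply Lemma \ref{gain} with $q=\infty$ and both input exponents slightly below $3$. If $k$ is large, $\lra v^mQ^+$ is bounded. Now use \eqref{up}.
\end{proof}

\subsection{Type I Singularities}
Since $\lambda_0\lesssim RF_0$,
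\begin{equation}\label{root}
\text{every root has scale at least }c\ve_1/F_0 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By Proposition \ref{reg}, there are active cells $\Delta^n=(t^n,x^n,R^n)$ with $R^n\to0$. For $T'<T$, the function $u$ is bounded on $[0,T']$. So the scales of the active cells with time in $[0,T']$ are bounded below. It follows that $t^n\to T$, and that a chain starting at $\Delta^n$ ends at a root. By \eqref{chain} and \eqref{root}, for large $n$ its span has length at least $R_*=c\ve_1/(A^2F_0)$.

Fix $0<R\le R_*$ and $t\in[T-R,T]$. For large $n$, apply Proposition \ref{main} to $I=[t^n-R,t^n]$ and $\bar\Delta=\Delta^n$. By \eqref{root}, the resulting marked cell is active. Its time is within $2R$ of $t$. Lemma \ref{hasmass} and Lemma \ref{pers}(1) give
\begin{equation}\label{near}
\int_{B(x^n,\Lambda_0R)}\rho(t)\ge\Lambda_0^{-1}R^2,\qquad\Lambda_0=\Gamma^C .
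\end{equation}
We may assume that $\Lambda_0R_*\ge F_0^{-1}$.

On $\T^3$ we may take the sequence $x^n$ to be bounded. On $\R^3$ it is bounded by \eqref{near} with $t=T$ and $R=R_*$. Indeed, $N$ disjoint balls of a fixed radius carry mass $O(N^{2/3})$, because $\rho(T)\in L^{3,\infty}$. Let $x_0$ be a limit point of $x^n$. Passing to the limit in \eqref{near} and renaming the radius, we obtain
\[
\int_{B(x_0,R)}\rho(t)\ge\Lambda_0^{-3}R^2\qquad\text{for}\quad\Lambda_0(T-t)\le R\le F_0^{-1}.
\]
Apply Lemma \ref{pers}(2) to the balls $B(x_0,2^{-i}R)$ whose radii lie in this range. Both bounds in \eqref{cusp} follow with $\Lambda=\Lambda_0^C$.
\end{proof}

\subsection{Space-time Bounds}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Now $\n{a(t)}_{L^3}\le M$ for all $t$. Lemmas \ref{hasmass} and \ref{pers}, with a covering of $B(x,KR)$ by balls of radius $R$, give the following fact.
\begin{itemize}
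\item[$(*)$] Let $t_*\in[0,T]$ and $D\ge\Gamma$. At most $D^C$ dyadic scales $R$ admit an active cell with scale in $[R/D,R]$ and time within $R$ of $t_*$.
\end{itemize}
To a cell $(t,x,R)$ we assign its \emph{tile}, the dyadic time interval $J\ni t$ with $|J|/2<R\le|J|$.

\textbf{Step 1. There are at most $M^C$ tiles of roots.}
Let $U(t)=\n{u_0(t)}_{L^{r_+}}$. By Lemma \ref{Str}, $\int U^{1/\zeta}dt\le M^C$. Let $J$ be the tile of a root. The free particles found in Lemma \ref{hasmass} stay in a ball of radius $M^C|J|$ throughout $J$. By H\"older's inequality, $U^{1/\zeta}\ge M^{-C}|J|^{-1}$ on $J$. Summing a geometric series over such tiles, we see that their number is
\[
\int\sum_{J\ni t}|J|^{-1}dt\le M^C\int U^{1/\zeta}dt\le M^C .
\]

\textbf{Step 2. Every active cell is close to a root.}
Suppose that a chain is infinite, with $t_i\downarrow t_\infty$. Apply Proposition \ref{main} to $[t_\infty,t_\infty+R]$ for all small dyadic $R$. By Step 1, the resulting cells are active when $R$ is small. This contradicts $(*)$.

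So a chain from an active cell $(t_0,x_0,R_0)$ ends at a root $(t_n,x_n,R_n)$. For each dyadic $R\in[R_0,t_0-t_n]$, apply Proposition \ref{main} to $[t_0-R,t_0]$. By Step 1, the resulting cell is a root for at most $M^C\log\Gamma$ values of $R$. By $(*)$, it is active for at most $\Gamma^C$ values. Together with \eqref{chain}, this gives
\begin{equation}\label{close}
t_0-t_n+2R_n\le\Gamma_2R_0,\qquad\Gamma_2=\exp\exp(M^C).
\end{equation}

\textbf{Step 3. There are at most $\Gamma_2^C$ tiles of active cells.}
Fix the tile of a root and let $t_*$ be its left endpoint. By \eqref{close}, an active cell whose chain ends in this tile has $|t_0-t_*|\le\Gamma_2R_0$. Apply $(*)$ with $D=2\Gamma_2$ to the dyadic $R\in[\Gamma_2R_0,2\Gamma_2R_0)$. It shows that the tiles of these cells have at most $\Gamma_2^C$ different lengths. On $\T^3$, the case $R>1$ adds only $O(\log\Gamma_2)$ lengths. There are $O(\Gamma_2)$ such tiles of each length. Now sum over the tiles in Step 1.

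\textbf{Step 4. Proof of \eqref{ST}.}
Let $\alpha=2/\zeta$, so that $\n h_{(\alpha)}^\alpha=\iint h^\alpha R^{-2}dR\,dt$. Each set $J\times(|J|/2,|J|]$ has measure $1$ for $R^{-2}dR\,dt$. So Step 3 gives $\n{1_{\mathcal A}}_{(\alpha)}\le\Gamma_2^C$. Since $\mu_0\lesssim\min(M,R^\zeta U(t))$, we also have $\n{\mu_0}_{(\alpha)}^\alpha\le M^C\int U^{1/\zeta}dt\le M^C$. By Lemma \ref{abs},
\[
\int_0^TZ(t)\,dt\le\Gamma_2^C,\qquad Z(t)=\int_0^t\mu(t-s,s)^\alpha\,\frac{ds}{s^2}.
\]
Let $\beta_1=3/\zeta$ and $\frac1{\beta_1}+\frac3{r_1}=1$. By \eqref{up} and \eqref{K},
\[
\n{u(t)}_{L^{r_1}}\le\n{u_0(t)}_{L^{r_1}}+M^C\int_0^ts^{-1/\beta_1}\mu(t-s,s)\,\frac{ds}s .
\]
Split the integral at $s=1/Z(t)$. Use H\"older's inequality below this point and $\mu\lesssim M$ above it. As $\beta_1>\alpha$, the integral is $O(MZ(t)^{1/\beta_1})$. With Lemma \ref{Str}, we conclude that $\n u_{L^{\beta_1}_tL^{r_1}_x}\le\Gamma_2^C$.

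Combine this with \eqref{int} and $a\in L^\infty_tL^3_x$. For each $q\in[1,p)$ and every sufficiently large finite $\beta$, we get
\begin{equation}\label{ST2}
\n{\lra v^{k/2}f}_{L^\beta_tL^r_xL^q_v}\lesssim\Gamma_2^C,\qquad\frac1\beta+\frac3r=1 .
\end{equation}
The case $q=1$ gives \eqref{ST}.

\textbf{Step 5. Proof of \eqref{sup} and \eqref{rate}.}
By \eqref{root} and \eqref{close}, no active cell has scale below $c\ve_1/(\Gamma_2F_0)$. Proposition \ref{reg} gives \eqref{sup}. We take $k$ so large that \eqref{sup} also holds with $m+10$ in place of $m$.

Suppose that \eqref{rate} fails for a small enough $c$. Applying \eqref{sup} on $[0,t]$ gives $\n{\lra v^{m+10}f(t)}_{L^\infty}\lesssim(T-t)^{-1/4}$. By Lemma \ref{gain}, $\n{\lra v^mQ^+(t)}_{L^\infty}\lesssim(T-t)^{-1/2}$. Then \eqref{up} shows that $f$ does not blow up.
\end{proof}

\subsection{Unconditional Uniqueness}\label{SU}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
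Let $f^{(1)},f^{(2)}$ be two solutions with the same datum. Put $h=|f^{(1)}-f^{(2)}|$ and $g=f^{(1)}+f^{(2)}$. Integrating the difference equation along characteristics and dropping a nonpositive term, we get
\begin{equation}\label{diff}
h(t)\le\int_0^tS(t-t')\big(Q^+(h,g)+Q^+(g,h)+g\nu_h\big)(t')\,dt' .
\end{equation}
Choose $b$ with $\frac13+\frac1p<\frac1b<1-\frac\kappa3$, and set $\frac1q=\frac1b-\frac13$. Then $1<b<\frac32<q<p$. By \eqref{ST2},
\[
W=\n{\lra v^4g}_{L^q_v}\in L^\beta_tL^{r_0}_x,\qquad\frac1\beta+\frac3{r_0}=1,
\]
for all large $\beta$. Define $r$ by $\frac1r=\frac1b-\frac1{r_0}$. Fix $\beta>2$ so large that $\frac32\le r<q$. With $h_i=h1_{\square_i}$ and $g_j=g1_{\square_j}$, let
\[
D(t)=\sum_{i\in\Z^3}\n{h_i(t)}_{L^r_xL^b_v}.
\]
Since $h\le g$, Lemma \ref{gain} and \eqref{int} show that the source in \eqref{diff}, multiplied by $\lra v^4$, lies in $L^\infty_tL^{3/2}_xL^r_v$. Apply Lemma \ref{disp} and \eqref{nest} on each cube. As $s^{3/r-2}$ is integrable at $0$, the function $D$ is bounded.

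We claim that the source produced by $(h_i,g_j)$ is bounded by a superposition $\int H_\xi\,d\pi(\xi)$ with three properties. The measure $\pi$ has mass $O(1)$ and does not depend on $(t,x)$. The velocity support of each $H_\xi$ lies in a ball of radius $O(1)$ which does not depend on $(t,x)$. Finally,
\begin{equation}\label{piece}
\n{H_\xi}_{L^r_v}\lesssim\n{h_i}_{L^b_v}\n{g_j}_{L^q_v}.
\end{equation}

For $g_j\nu_{h_i}$ one piece suffices, since $|z|^{-\kappa}\in L^{b'}_{\rm loc}$. If $|i-j|=O(1)$, one piece also suffices for the gain terms, by Lemma \ref{gain} and translation invariance in $v$.

Now let $|i-j|$ be large, so that $\mathcal B\lesssim1$. The two gain terms are symmetric, and we treat $Q^+(h_i,g_j)$. Put $e=(i-j)/|i-j|$. In the weak formulation,
\[
v'=\tfrac12(i+j)+\tfrac12|i-j|\sigma+O(1).
\]
Each of the two caps $|\sigma\pm e|\le C/|i-j|$ therefore gives one piece. It satisfies \eqref{piece} by \eqref{four} with the exponents $(\infty,b,r_0',r')$, since $r_0'<q$.

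For fixed $\sigma$ outside the caps, consider the push-forward of $h_i(v)g_j(v_*)\,dv\,dv_*$ under $v'$. The maps $v\mapsto v'$ and $v_*\mapsto v'$ are injective. Their Jacobians are $\frac18(1\pm\cos\vartheta)$, which are comparable to $1\pm e\cdot\sigma$ on these cubes. The H\"older argument of Lemma \ref{gain}, with three functions and $\sigma$ fixed, bounds the $L^r$ norm of the push-forward by
\[
C(1+e\cdot\sigma)^{-1/b'}(1-e\cdot\sigma)^{-1/r_0}\n{h_i}_{L^b}\n{g_j}_{L^{r_0'}} .
\]
The angular factor is integrable on $\mathbb S^2$, and we take it as the density of $\pi$. This proves the claim.

Apply Lemma \ref{disp} and \eqref{nest} to each piece. Then sum in $i$ and $j$, using $\n{g_j}_{L^q_v}\lesssim\lra j^{-4}W$. We obtain
\[
D(t)\lesssim\int_0^t(t-t')^{\frac1\beta-1}\n{W(t')}_{L^{r_0}}D(t')\,dt' .
\]
By the Hardy--Littlewood--Sobolev inequality,
\[
\n D_{L^2(0,t)}\lesssim\n W_{L^\beta(0,t;L^{r_0})}\n D_{L^2(0,t)}.
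\]
Hence $h=0$ on an initial interval where this norm of $W$ is small. Finitely many such intervals cover $[0,T]$.
\end{proof}

\subsection{Scattering}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
The solution is bounded in $X$, and the bound \eqref{ST2} does not depend on $T$. Let $w=\n f_{L^{3/2}_v}$ and $\bar a=\n{\lra v^kf}_{L^3_v}\in L^\infty_tL^3_x$. Call $\beta$ \emph{good} if $w\in L^\beta(0,\infty;L^r_x)$ with $\frac1\beta+\frac3r=1$. By \eqref{ST2}, all large $\beta$ are good.

Lemma \ref{gain} with $q_1=q_2=\frac{24}{13}$ gives
\[
\n{\lra v^4Q^+}_{L^q_v}\lesssim w^{5/4}\bar a^{3/4},\qquad\tfrac32\le q<12 .
\]
If $\beta\ge\frac72$ is good, the right side lies in $L^\alpha_tL^b_x$, where $\alpha=\frac45\beta$ and $\frac3b=2-\frac1\alpha$. Let $\tilde\beta=\max(\frac72,\frac9{10}\beta)>\alpha$. In \eqref{up}, Lemma \ref{disp} and \eqref{nest} produce the time kernel $s^{1/\alpha-1/\tilde\beta-1}$. By the Hardy--Littlewood--Sobolev inequality and Lemma \ref{Str} with $p=3$, the exponent $\tilde\beta$ is good. After finitely many steps, $\frac72$ is good. Therefore
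\[
Q^+\in L^{14/5}_tL^{42/23}_xL^{42/5}_v .
\]

The dual exponents $(\frac{14}9,\frac{42}{19},\frac{42}{37})$ satisfy the conditions in \eqref{CP} with data in $L^{3/2}_{x,v}$. By duality,
\[
G=f_0+\int_0^\infty S(-t)Q^+(t)\,dt\in L^3_{x,v}.
\]
Along characteristics, the integrals of $Q^+$ and of $f\nu$ are nondecreasing in time and bounded by $G$. So $S(-t)f(t)$ converges almost everywhere. It is dominated by $G$, and hence converges in $L^3_{x,v}$.
\end{proof}

\end{document}
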